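\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\japa}{\langle x\rangle}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\px}{\partial_x}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem-a}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Decay and regularity for the ILW equation]{On decay and regularity of solutions to the Intermediate Long Wave equation: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linares and Ponce showed that the intermediate long wave (ILW) flow preserves $H^s(\R)\cap L^2(|x|^{2\alpha}dx)$ when $\alpha\le s$, and that this is optimal, since decay of order $\alpha$ at two times forces the solution to lie in $H^\alpha(\R)$. We give short proofs of these results. The gain of regularity is obtained in one step, for all large $\alpha$ at once, by applying an exact Kato identity to the frequencies above $N$ on an interval whose length is a small multiple of $N$. No pseudo-differential calculus, complex interpolation or Kato--Ponce inequality is used.
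\end{abstract}

\maketitle

\section{Introduction}

We study real-valued solutions of the Intermediate Long Wave (ILW) equation
\begin{equation}\label{ILW}
\partial_t u+\mathcal T_\delta\px^2u+\frac1\delta\,\px u+u\px u=0,\qquad x,t\in\R,
\end{equation}
where the depth $\delta>0$ is fixed and $\mathcal T_\delta$ is the Fourier multiplier with symbol $i\coth(\delta\xi)$. Equivalently,
\begin{equation}\label{ILW2}
\partial_tu=Lu-u\px u,\qquad \widehat{Lf}=i\,\Omega\widehat f,\qquad
\Omega(\xi)=\xi^2\coth(\delta\xi)-\frac\xi\delta .
\end{equation}

The equation models internal waves in a stratified fluid of finite depth \cite{Jo}, \cite{KKD}. It connects the Korteweg--de Vries (KdV) and Benjamin--Ono (BO) equations, see \cite{ABFS} and the survey \cite{Sa}. Its initial value problem (IVP) is globally well posed in the following sense.

\begin{theorem-a}[\cite{IfSa}, \cite{CLOP}]
The IVP for \eqref{ILW} defines a global flow on $L^2(\R)$ which leaves $H^s(\R)$ invariant for each $s\ge0$. For every $T>0$, the map $u_0\mapsto u$ is continuous from $H^s(\R)$ to $C([-T,T]:H^s(\R))$.
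\end{theorem-a}

The link between decay and regularity goes back to Kato's work on the KdV equation \cite{Ka}. For that model, Isaza, Linares and Ponce \cite{ILP} found that decay at two times implies regularity. The three theorems below were established for the ILW equation by Linares and Ponce \cite[Theorems 1.1--1.3]{LP}, and our purpose is to simplify their proofs. The first one concerns persistence of decay.

\begin{theorem}\label{decay}
Let $s\ge1/2$, $0\le\alpha\le s$, and let $u\in C([-T,T]:H^s(\R))$ be a solution given by Theorem A. If $|x|^\alpha u_0\in L^2(\R)$, then $|x|^\alpha u\in C([-T,T]:L^2(\R))$.
\end{theorem}

The other two show that the restriction $\alpha\le s$ is necessary. In \cite{LP} it is assumed that $|x|^\alpha u(\cdot,t_j)\in L^2(\R)$ for $j=1,2$. We need only one half-line at each time: for some $-T\le t_1<t_2\le T$,
\begin{equation}\label{hyp}
|x|^\alpha u(\cdot,t_1)\in L^2(0,\infty),\qquad |x|^\alpha u(\cdot,t_2)\in L^2(-\infty,0).
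\end{equation}

\begin{theorem}\label{small}
Let $u\in C([-T,T]:H^{1/6}(\R))$ be a solution given by Theorem A. If \eqref{hyp} holds with $0<\alpha\le1/2$, then $u\in C([-T,T]:H^\alpha(\R))$.
\end{theorem}

\begin{theorem}\label{main}
Let $s>3/2$ and let $u\in C([-T,T]:H^s(\R))$ be any solution of \eqref{ILW}. If \eqref{hyp} holds for some $\alpha>s$, then $u\in C([-T,T]:H^\alpha(\R))$.
\end{theorem}

\begin{remark}\hskip10pt
\begin{enumerate}
\item Theorem \ref{main} is the main result, and the hardest of the three in \cite{LP}. It is proved there by an iteration which trades half a power of $|x|$ for half a derivative at each stage. The stages use commutator expansions, weighted bounds for pseudo-differential operators and the Kato--Ponce inequality \cite{KaPo}, and their number grows with $\alpha$. Analogous theorems have since been obtained for the BO equation \cite{LP2} and its dispersion generalized version \cite{FRR}, \cite{FLMPRR}, also by weighted energy estimates. The last two works rely on pseudo-differential calculus as well.

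\item Our proof has no iteration, and it never estimates a norm containing both a growing weight and derivatives. Waves of frequency at least $N$ spend a time $O(\theta)$ in the region $|x|\le\theta N$. For small $\theta$, their $L^2$-norm is therefore controlled by the mass of $u$ outside that region. The precise statement is \eqref{key}, and integrating it against $N^{2\alpha-1}dN$ gives the theorem.

\item Several ingredients come from earlier work. Formula \eqref{kato} is a nonlocal form of Kato's identity \cite{Ka}. Versions with commutator remainders appear in \cite{KM} for the BO equation and in \cite{MPS}, \cite{LP} for the ILW equation. The algebra behind our exact form is that of the C\'ordoba--C\'ordoba identity \cite{CC}. From \cite{ILP} and \cite{LP} we take the use of monotone weights between $t_1$ and $t_2$, the idea of combining decay with local smoothing, and the outline of the proofs of Theorems \ref{decay} and \ref{small}. Measuring smoothness by Steklov averages is classical, see \cite{DL}.

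\item The proof of Theorem \ref{main} uses no well-posedness theory. In the other two theorems, the class of solutions is the one used in \cite{LP}. This is no restriction, by the unconditional uniqueness proved in \cite{FLZ}.

\item We do not treat the range $1/2<\alpha\le3/2$, which is left open in \cite{LP}, nor the separate results on long time behavior in that paper.
\end{enumerate}
\end{remark}

Section 2 contains three elementary lemmas. Theorems \ref{decay}, \ref{small} and \ref{main} are proved in Sections 3, 4 and 5, which can be read independently of each other.

\section{Preliminary Results}

We use the unitary Fourier transform, and we write $\|\cdot\|_p$ and $\|\cdot\|_{s,2}$ for the norms of $L^p(\R)$ and $H^s(\R)$. We set $\japa=(1+x^2)^{1/2}$ and $\Delta_yf(x)=f(x+y)-f(x)$. By Plancherel's theorem,
\begin{equation}\label{gag}
\int_0^\infty\|\Delta_yf\|_2^2\,\frac{dy}{y^{1+2\sigma}}=c_\sigma\int|\xi|^{2\sigma}|\widehat f(\xi)|^2d\xi,\qquad 0<\sigma<1.
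\end{equation}
Constants may depend on $\delta$, $\alpha$, $s$, $T$, $t_2-t_1$ and on the norm of $u$ in the space to which it is assumed to belong. Unless indicated, they do not depend on the parameters $\epsilon,\theta,N,M,R$ below.

\subsection*{An exact Kato identity}

Let $a_n=\pi n/\delta$. The partial fraction expansion of $\coth$ and the formula
\[
\frac{\xi^3}{\xi^2+a^2}=a^2\int_0^\infty(y\xi-\sin y\xi)\,e^{-ay}dy,\qquad a>0,
\]
whose integrand has constant sign, give
\[
\Omega(\xi)=\frac2\delta\sum_{n\ge1}\frac{\xi^3}{\xi^2+a_n^2}=2\int_0^\infty(y\xi-\sin y\xi)K(y)\,dy,
\quad K(y)=\frac1\delta\sum_{n\ge1}a_n^2e^{-a_ny}.
\]
The kernel $K$ is positive, $K(y)\simeq y^{-3}$ on $(0,1]$, and $K$ decays exponentially at infinity. Thus
\begin{equation}\label{Lrep}
Lf=\int_0^\infty L_yf\;K(y)\,dy,\qquad L_yf(x)=2yf'(x)-f(x+y)+f(x-y).
\end{equation}

By a \emph{weight} we mean a smooth real function $\phi$ which is bounded together with all its derivatives. We define $L\phi$ by \eqref{Lrep}, so that Taylor's formula yields
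\begin{equation}\label{Lphi}
|L\phi(x)|\le\int_0^\infty\sup_{|z|\le y}|\phi'''(x+z)|\;y^3K(y)\,dy .
\end{equation}
We also set
\[
Q_\phi(f)=\int_0^\infty\!\!\int_\R\Delta_y\phi(x)\,|\Delta_yf(x)|^2\,dx\,K(y)\,dy .
\]
By \eqref{gag}, this is a bounded quadratic form on $H^{1/2}(\R)$. For any nondecreasing $\phi$ and any $f\in L^2(\R)$, the integrand is nonnegative and $Q_\phi(f)\in[0,\infty]$.

\begin{lemma}\label{lem-kato}
For every weight $\phi$ and every real $f\in H^1(\R)$,
\[
2\langle Lf,\phi f\rangle_{H^{-1},H^1}=-Q_\phi(f)-\int f^2L\phi\,dx .
\]
\end{lemma}

\begin{proof}
Both sides are continuous on $H^1$, so we may take $f\in\mathcal S(\R)$. Integration by parts and a translation give
\[
2\int\phi fL_yf\,dx=-2y\int\phi'f^2dx+2\int\Delta_y\phi(x)\,f(x)f(x+y)\,dx .
\]
Insert $2f(x)f(x+y)=f(x)^2+f(x+y)^2-|\Delta_yf(x)|^2$ and translate once more. The right hand side becomes $-\int\Delta_y\phi\,|\Delta_yf|^2dx-\int f^2L_y\phi\,dx$. Now integrate against $K(y)\,dy$.
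\end{proof}

A solution $u\in C([-T,T]:H^1)$ of \eqref{ILW2} belongs to $C^1([-T,T]:H^{-1})$. Hence, for every weight $\phi$,
\begin{equation}\label{kato}
\frac d{dt}\int\phi u^2dx+Q_\phi(u)=-\int u^2L\phi\,dx+\frac23\int\phi'u^3dx .
\end{equation}
Integrating in time and approximating the data, we see that \eqref{kato} also holds for the $H^{1/2}$ solutions of Theorem A.

\subsection*{Monotone weights}

For $\alpha>0$ and $0<\epsilon\le1$ let
\[
p_\pm(x)=(\japa\pm x)^{2\alpha},\qquad p=p_++p_-\simeq\japa^{2\alpha},\qquad
\phi_\pm=\frac{p_\pm}{1+\epsilon p_\pm}.
\]
Then $\phi_\pm\uparrow p_\pm$ as $\epsilon\downarrow0$. For $u\in C([-T,T]:L^2)$, hypothesis \eqref{hyp} says that
\begin{equation}\label{hyp2}
\int p_+u^2(x,t_1)\,dx+\int p_-u^2(x,t_2)\,dx<\infty .
\end{equation}

\begin{lemma}\label{lem-weights}
The functions $\phi_+$ and $-\phi_-$ are increasing weights, and $\phi=\phi_\pm$ satisfies
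\[
\phi(x+y)\le(1+|y|)^{4\alpha}\phi(x),\qquad |\phi'(x)|+|L\phi(x)|\lesssim\phi(x)/\japa .
\]
\end{lemma}

\begin{proof}
We have $\phi'=\pm2\alpha\,\phi\,(1-\epsilon\phi)/\japa$ and $0<\epsilon\phi<1$. This gives the monotonicity and, after further differentiation, $|\phi^{(j)}|\lesssim_j\phi/\japa$ for $j\ge1$. It also gives $|(\log\phi)'|\le2\alpha/\japa$. The first inequality follows, because the integral of $1/\japa$ over an interval of length $|y|$ is at most $2\log(1+|y|)$. The bound for $L\phi$ now follows from \eqref{Lphi} and $\japa\le(1+|z|)\jb{x+z}$.
\end{proof}

\subsection*{Averages and commutators}

To isolate the frequencies above $N>0$ without losing spatial localization, we subtract a moving average:
\[
P_Nf(x)=f(x)-N\int_0^{1/N}f(x+y)\,dy=-N\int_0^{1/N}\Delta_yf(x)\,dy .
\]
This operator preserves real functions and has norm at most $2$ on $L^2$. Its symbol is $\mu(\xi/N)$, where $\mu(\xi)=1-(e^{i\xi}-1)/(i\xi)$. The function $\mu$ vanishes only at the origin, to first order, and tends to $1$ at infinity. Moreover $\xi\mu'(\xi)=1-e^{i\xi}-\mu(\xi)$. Therefore
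\begin{equation}\label{mu}
|\mu(\xi)|\simeq\min(1,|\xi|),\qquad|\xi\mu'(\xi)|\lesssim|\mu(\xi)| .
\end{equation}

\begin{lemma}\label{lem-filter}
Let $j>\alpha>0$ with $j$ an integer. For $f\in L^2(\R)$ and $0<M\le\infty$,
\begin{equation}\label{equiv}
\int_0^M\|P_N^jf\|_2^2\,N^{2\alpha-1}dN\simeq_j\int\min(|\xi|,M)^{2\alpha}|\widehat f(\xi)|^2d\xi .
\end{equation}
If $f\in H^s(\R)$ with $s>3/2$, then
\begin{equation}\label{comm}
\|[P_N^j,f]\px f\|_2\lesssim_j\|f\|_{s,2}\|P_N^jf\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Plancherel's theorem and \eqref{mu} reduce \eqref{equiv} to the elementary relation
\[
\int_0^M\min(1,|\xi|/N)^{2j}N^{2\alpha-1}dN\simeq\min(|\xi|,M)^{2\alpha}.
\]
Next, the symbol $m(\xi)=\mu(\xi/N)^j$ satisfies
\[
|\eta|\,|m(\xi)-m(\eta)|\lesssim|\xi-\eta|\,|m(\eta)|+|\eta|\,|m(\xi-\eta)| .
\]
Indeed, if $|\xi-\eta|\le|\eta|/2$, then $|m'|\lesssim|m(\eta)|/|\eta|$ between $\eta$ and $\xi$ by \eqref{mu}. Otherwise $|\xi|,|\eta|\le3|\xi-\eta|$, so $|m(\xi)|+|m(\eta)|\lesssim|m(\xi-\eta)|$. The Fourier transform of $[P_N^j,f]\px f$ is
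\[
c\int\eta\,\big(m(\xi)-m(\eta)\big)\widehat f(\xi-\eta)\widehat f(\eta)\,d\eta,
\]
and is thus bounded by a multiple of $|\xi\widehat f\,|*|m\widehat f\,|$. Young's inequality and $\|\xi\widehat f\,\|_1\lesssim\|f\|_{s,2}$ give \eqref{comm}.
\end{proof}

\section{Decay}

\begin{proof}[Proof of Theorem \ref{decay}]
We may assume $\alpha>0$. Let $\phi=\phi_\pm$ and $w=\phi/\japa$. We claim that
\begin{equation}\label{claim}
|Q_\phi(u)|+\int w|u|^3dx\lesssim1+\int\phi u^2dx .
\end{equation}
By Lemma \ref{lem-weights} and the decay of $K$, the part of $Q_\phi(u)$ with $y\ge1$ is $O(\int\phi u^2)$.

For the rest, fix $\chi\in C_0^\infty((-3,3))$ with $0\le\chi\le1$ and $\chi=1$ on $[-2,2]$, and put $\chi_z=\chi(\cdot-z)$. The values of $\phi$, and those of $w$, at points at distance at most $3$ are comparable. If $0<y\le1$ and $|x-z|\le1$, then $|\Delta_y\phi(x)|K(y)\lesssim w(z)y^{-2}$ and $\Delta_yu(x)=\Delta_y(\chi_zu)(x)$. Averaging in $z$ and using \eqref{gag}, we bound the part of $Q_\phi(u)$ with $y\le1$ by a multiple of
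\[
A=\int w(z)\,\|\chi_zu\|_{1/2,2}^2\,dz .
\]
Similarly, $\int w|u|^3dx\lesssim\int w(z)\|u\|_2\|\chi_zu\|_4^2\,dz\lesssim A$ by Sobolev embedding.

Since $\phi(z)\lesssim\jb z^{2s}$ and $2s\ge1$, the cases $|\xi|\le|z|$ and $|\xi|>|z|$ give
\[
w(z)\jb\xi\lesssim\phi(z)+\jb\xi^{2s}.
\]
Also $\int|\widehat{\chi_zu}(\xi)|^2dz=(|\widehat\chi|^2*|\widehat u|^2)(\xi)$, by Plancherel's theorem in $z$. Hence
\[
A\lesssim\int\phi(z)\|\chi_zu\|_2^2\,dz+\int\jb\xi^{2s}(|\widehat\chi|^2*|\widehat u|^2)(\xi)\,d\xi
\lesssim\int\phi u^2dx+\|u\|_{s,2}^2,
\]
which proves \eqref{claim}.

Now \eqref{kato} gives $|\frac d{dt}\int\phi u^2|\lesssim1+\int\phi u^2$. By Gronwall's inequality, the functions $t\mapsto\int\phi_\pm u^2dx$ are bounded and Lipschitz on $[-T,T]$, uniformly in $\epsilon$. Letting $\epsilon\downarrow0$, the same is true of $\int pu^2dx$. So $u(t)$ is bounded in the Hilbert space $L^2(p\,dx)$, hence weakly continuous there, and its norm is continuous. It is therefore strongly continuous.
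\end{proof}

\section{Proof of Theorem \ref{small}}

Since $\alpha\le1/2$, Lemma \ref{lem-weights} gives $|\phi_\pm'|+|L\phi_\pm|\lesssim1$. As $H^{1/6}\subset L^3$, the right hand side of \eqref{kato} is then $O(1)$ for $\phi=\phi_+$ and for $\phi=-\phi_-$. Thus, for $t_1\le t\le t_2$,
\begin{align*}
\int\phi_+u^2(x,t)\,dx+\int_{t_1}^tQ_{\phi_+}(u)\,dt'&\le\int\phi_+u^2(x,t_1)\,dx+C,\\
\int\phi_-u^2(x,t)\,dx+\int_t^{t_2}Q_{-\phi_-}(u)\,dt'&\le\int\phi_-u^2(x,t_2)\,dx+C.
\end{align*}
These inequalities hold first for $H^1$ solutions, and then for $u$ by Theorem A and Fatou's lemma. Let $\epsilon\downarrow0$, and use \eqref{hyp2} and Fatou's lemma again. We obtain a time $t_0$ at which $f=u(t_0)$ satisfies
\[
\int\japa^{2\alpha}f^2dx+Q_q(f)<\infty,\qquad q=p_+-p_-,\quad q'\simeq\japa^{2\alpha-1}.
\]

We split the left hand side of \eqref{gag}, with $\sigma=\alpha$, into two regions. Where $y\japa\le1$, we have
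\[
y^{-1-2\alpha}\le\japa^{2\alpha-1}y^{-2}\lesssim\Delta_yq(x)K(y),
\]
so this region contributes $O(Q_q(f))$. Where $y\japa>1$, we also have $y\jb{x+y}>1/2$. Using $|\Delta_yf(x)|^2\le2f(x)^2+2f(x+y)^2$, this region contributes at most
\[
4\int f(x)^2\int_{1/(2\japa)}^\infty\frac{dy}{y^{1+2\alpha}}\,dx\lesssim\int\japa^{2\alpha}f^2dx .
\]
Hence $u(t_0)\in H^\alpha(\R)$, and Theorem A completes the proof. \qed

\section{Proof of Theorem \ref{main}}

Let $I=[t_1,t_2]$ and $u_1=u(t_1)$, and fix an integer $k>\alpha$. Since $s>3/2$, both $u$ and $\px u$ are bounded on $\R\times[-T,T]$.

\subsection*{Step 1: decay between the two times}

Apply \eqref{kato} with the increasing weights $\phi_+$ and $-\phi_-$, and drop the nonnegative term $Q$. By Lemma \ref{lem-weights},
\[
\frac d{dt}\int\phi_+u^2dx\le C\int\phi_+u^2dx,\qquad-\frac d{dt}\int\phi_-u^2dx\le C\int\phi_-u^2dx .
\]
Use Gronwall's inequality forward from $t_1$ and backward from $t_2$, respectively, and let $\epsilon\downarrow0$. By \eqref{hyp2},
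\begin{equation}\label{between}
\sup_{t\in I}\||x|^\alpha u(t)\|_2<\infty .
\end{equation}

\subsection*{Step 2: energy and smoothing estimates}

For $j\in\{k,k+1\}$, the function $v=P_N^ju$ solves
\[
\partial_tv=Lv-u\px v-g,\qquad g=[P_N^j,u]\px u,
\]
and $\|g\|_2\lesssim\|v\|_2$ by \eqref{comm}. For every weight $\phi$, Lemma \ref{lem-kato} gives
\[
\frac d{dt}\int\phi v^2dx+Q_\phi(v)=\int\big(\px(\phi u)-L\phi\big)v^2dx-2\int\phi vg\,dx .
\]
By \eqref{Lphi}, the right hand side is $O\big((\|\phi\|_\infty+\|\phi'\|_\infty+\|\phi'''\|_\infty)\|v\|_2^2\big)$. The choice $\phi=1$ yields
\begin{equation}\label{energy}
\|P_N^ju(t)\|_2\simeq\|P_N^ju_1\|_2,\qquad|t|\le T,\quad N>0 .
\end{equation}
From now on take $j=k$ and $\phi(x)=R\tanh(x/R)$ with $R\ge1$. Integrating over $I$ and using \eqref{energy}, we get
\begin{equation}\label{smooth}
\int_IQ_\phi(v)\,dt\lesssim R\,\|P_N^ku_1\|_2^2 .
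\end{equation}

\subsection*{Step 3: high frequencies are controlled by the spatial tail}

Let $N\ge k+1$. We estimate $P_N^{k+1}u=P_Nv$ inside and outside $[-2R,2R]$.

For $|x|\le2R$ and $0<y\le1$ we have $\Delta_y\phi(x)K(y)\gtrsim y^{-2}$. By the Cauchy--Schwarz inequality,
\[
\int_{|x|\le2R}|P_Nv|^2dx\le\frac1N\int_0^{1/N}\!\!\int_{|x|\le2R}\frac{|\Delta_yv|^2}{y^2}\,dx\,dy\lesssim\frac1N\,Q_\phi(v).
\]
The value $P_N^{k+1}u(x)$ depends only on the restriction of $u$ to $[x,x+1]$. Hence
\[
\int_{|x|>2R}|P_N^{k+1}u|^2dx\le4^{k+1}\int_{|x|>R}u^2dx .
\]
Add these two inequalities and integrate over $I$. Using \eqref{smooth} on the right, and \eqref{energy} with $j=k+1$ on the left, we find
\begin{equation}\label{key}
\|P_N^{k+1}u_1\|_2^2\lesssim\frac RN\,\|P_N^ku_1\|_2^2+\int_I\int_{|x|>R}u^2\,dx\,dt .
\end{equation}

\subsection*{Step 4: integration in $N$}

For $0<M<\infty$, consider the finite quantity
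\[
E(M)=\int\min(|\xi|,M)^{2\alpha}|\widehat{u_1}(\xi)|^2d\xi .
\]
Let $\theta\in(0,1)$. For $N\ge\max(k+1,1/\theta)$ we use \eqref{key} with $R=\theta N$. For smaller $N$ we use $\|P_N^{k+1}u_1\|_2\le2^{k+1}\|u_1\|_2$. Multiply by $N^{2\alpha-1}$ and integrate over $0<N<M$. By \eqref{equiv}, the integrals of $\|P_N^{k+1}u_1\|_2^2$ and $\|P_N^ku_1\|_2^2$ are both comparable to $E(M)$. By Fubini's theorem,
\[
\int_0^\infty N^{2\alpha-1}\int_{|x|>\theta N}u^2\,dx\,dN=\frac1{2\alpha\,\theta^{2\alpha}}\,\||x|^\alpha u\|_2^2 .
\]
Therefore
\[
E(M)\le C\theta\,E(M)+C_\theta\Big(\|u_1\|_2^2+\int_I\||x|^\alpha u(t)\|_2^2\,dt\Big),
\]
where $C$ is independent of $\theta$ and $M$, and $C_\theta$ is independent of $M$. Choose $\theta$ with $C\theta\le1/2$, absorb the first term, and let $M\to\infty$. In view of \eqref{between}, we conclude that $u_1\in H^\alpha(\R)$.

Finally, by \eqref{equiv} with $M=\infty$, for $t,t'\in[-T,T]$,
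\[
\|u(t)-u(t')\|_{\dot H^\alpha}^2\simeq\int_0^\infty\|P_N^k(u(t)-u(t'))\|_2^2\,N^{2\alpha-1}dN .
\]
By \eqref{energy}, the integrand is at most $C\|P_N^ku_1\|_2^2N^{2\alpha-1}$, which we now know to be integrable. For each $N$ it tends to zero as $t'\to t$. Dominated convergence gives $u\in C([-T,T]:H^\alpha(\R))$. \qed

\end{document}
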